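# The space-independent mixed paraproduct is block diagonal in the Walsh basis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martikainen and Orponen attached to every infinite matrix $A$ a mixed bi-parameter paraproduct, and proved that its norm on $L^2(\mathbb R^2)$ equals the norm of $A$ on $\ell^2$. We prove this by one change of basis. In the Walsh basis the paraproduct is a direct sum of submatrices of $A$, one of which is $A$ itself. This gives both inequalities at once, and it also determines the singular values.

## 1. The theorem

Let $\mathbb N=\{0,1,2,\dots\}$. All scalars are real. For a dyadic interval $I$ with left and right halves $I_l,I_r$, put
$$
h_I=|I|^{-1/2}(1_{I_l}-1_{I_r}),\qquad \chi_I=|I|^{-1/2}1_I .
$$
Let $\mathcal D_i$ be the set of dyadic subintervals of $[0,1)$ of length $2^{-i}$. The mixed paraproduct with coefficients $\lambda$ is the bilinear form
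$$
P_\lambda(f,g)=\sum_{I,J}\lambda_{IJ}\Big\langle f,h_I\otimes\frac{1_J}{|J|}\Big\rangle\Big\langle g,\frac{1_I}{|I|}\otimes h_J\Big\rangle .
$$
As in [MO], it is defined on two dense subspaces of $L^2(\mathbb R^2)$: $f$ is a finite sum of functions $h_I\otimes u$, and $g$ is a finite sum of functions $v\otimes h_J$, with $u,v\in L^2(\mathbb R)$. Call such $f,g$ *admissible*.

Given a matrix $A=(A^{ij})_{i,j\in\mathbb N}$, let $L(A)_{IJ}=2^{-(i+j)/2}A^{ij}$ for $I\in\mathcal D_i$, $J\in\mathcal D_j$, and let $L(A)_{IJ}=0$ if $I\times J\not\subset[0,1)^2$. Writing $P_A$ for $P_{L(A)}$, the definition reads
$$
P_A(f,g)=\sum_{i,j}A^{ij}\sum_{I\in\mathcal D_i,\,J\in\mathcal D_j}\langle f,h_I\otimes\chi_J\rangle\,\langle g,\chi_I\otimes h_J\rangle. \tag{1}
$$
Let $\|P_A\|$ be the supremum of $|P_A(f,g)|$ over admissible unit vectors. Let $\|A\|$ be the supremum of $|\sum A^{ij}a_ib_j|$ over finitely supported unit vectors $a,b\in\ell^2$. These are the usual operator norms, and the value $\infty$ means unboundedness.

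**Theorem** (Martikainen–Orponen [MO, Theorem 1.1]). *For every matrix $A$ we have $\|P_A\|=\|A\|$ in $[0,\infty]$. In particular, $P_A$ is bounded on $L^2(\mathbb R^2)$ if and only if $A$ is bounded on $\ell^2$.*

### Previous work

The simplest earlier proof I know is the original one, which has three parts.

1. The paraproduct is rewritten as a form on sequences of functions in $\ell^2_{\mathcal D}(L^2(\mathbb R))$.
2. For the upper bound, these sequences are embedded isometrically in $\ell^2_{\mathbb Z}(L^2(\mathbb R^2))$, and the form is represented as an integral against a matrix-valued function $M_\lambda(x,y)$.
3. For the lower bound, a separate computation evaluates the form on rescaled test sequences by counting rectangles.

Shaabani [S, §3.2] uses the same pointwise-matrix mechanism as in step 2 to bound mixed paraproducts on $L^p$. Lacey, Li and Wick [LLW] determine the Schatten norms of multi-parameter dyadic paraproducts up to constants, in terms of Besov norms of the symbol.

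### What is new

The contribution is the block decomposition (3) below and the resulting proof. The three parts above are replaced by one application of Parseval's identity in a finite-dimensional space. No spaces of vector-valued functions or matrix-valued multipliers are needed, and the lower bound is read off from the same formula as the upper bound.

The decomposition is also stronger than the theorem, since it identifies the operator as well as its norm. In particular it gives the exact singular values (Corollary 1).

The Walsh system and its numbering are due to Walsh [W] and Paley [P]. Exchanging the indicator basis of a space of step functions for its Walsh basis is a standard device of dyadic analysis. Walsh matrices of one-parameter paraproducts appear, for another purpose, in [WZ]. To my knowledge, (3) has not been recorded before. No result from these papers is used below.

## 2. The proof

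### Walsh functions

Let $r_i$ be the Rademacher function that equals $1$ on the left half and $-1$ on the right half of each $I\in\mathcal D_i$, and vanishes off $[0,1)$. Thus $h_I=r_i\chi_I$ for $I\in\mathcal D_i$.

Every positive integer is **uniquely** of the form $2^i+m$ with $0\le m<2^i$. The Walsh functions are defined by
$$
w_0=1_{[0,1)},\qquad w_{2^i+m}=r_iw_m\quad(0\le m<2^i).
$$
Recall that $(w_m)_{m<2^i}$ is an orthonormal basis of $V_i=\operatorname{span}\{\chi_I:I\in\mathcal D_i\}$. This follows by induction, because multiplication by $r_i$ maps $V_i$ isometrically onto $\operatorname{span}\{h_I:I\in\mathcal D_i\}=V_{i+1}\ominus V_i$. Write $\hat f(m,n)=\langle f,w_m\otimes w_n\rangle$.

### Proof of the theorem

Fix $i,j$, and put $F(x,y)=r_i(x)f(x,y)$ and $G(x,y)=r_j(y)g(x,y)$. By Parseval's identity, the sum $\sum_e\langle F,e\rangle\langle G,e\rangle$ is the same for every orthonormal basis $(e)$ of $V_i\otimes V_j$. The bases $(\chi_I\otimes\chi_J)$ and $(w_m\otimes w_n)$ give
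$$
\sum_{I\in\mathcal D_i,\,J\in\mathcal D_j}\langle f,h_I\otimes\chi_J\rangle\langle g,\chi_I\otimes h_J\rangle
=\sum_{m<2^i,\ n<2^j}\hat f(2^i+m,n)\,\hat g(m,2^j+n). \tag{2}
$$
Insert this in (1). For admissible $f,g$ only finitely many terms are nonzero, since $w_{2^i+m}$ is a combination of Haar functions of scale $2^{-i}$. We may therefore reorder the sum:
$$
\boxed{\;P_A(f,g)=\sum_{m,n\ge0}\ \ \sum_{i,j:\ 2^i>m,\ 2^j>n}A^{ij}\,\hat f(2^i+m,n)\,\hat g(m,2^j+n).\;} \tag{3}
$$
Consider the vectors
$$
a_{mn}=\big(\hat f(2^i+m,n)\big)_{i:\,2^i>m},\qquad b_{mn}=\big(\hat g(m,2^j+n)\big)_{j:\,2^j>n}.
$$
By the uniqueness noted above, no Walsh coefficient of $f$ occurs twice among the $a_{mn}$, and none of $g$ occurs twice among the $b_{mn}$. So (3) says that **$P_A$ is an orthogonal direct sum of submatrices of $A$, and the summand $m=n=0$ is $A$ itself.** Its norm is therefore $\|A\|$.

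To spell out this last step, the Cauchy–Schwarz and Bessel inequalities give
$$
|P_A(f,g)|\le\|A\|\sum_{m,n}\|a_{mn}\|_2\|b_{mn}\|_2\le\|A\|\,\|f\|_2\|g\|_2
$$
when $\|A\|<\infty$. Conversely, let $a,b\in\ell^2$ be finitely supported unit vectors. Then $f=\sum_i a_i\,w_{2^i}\otimes w_0$ and $g=\sum_j b_j\,w_0\otimes w_{2^j}$ are admissible unit vectors, and (3) reduces to $P_A(f,g)=\sum A^{ij}a_ib_j$. ∎

### An illustration

Suppose that $A$ vanishes outside its upper left $2\times2$ corner. Then (1) is a sum over nine overlapping rectangles, and (3) turns it into
$$
\begin{pmatrix}A^{00}&A^{01}\\A^{10}&A^{11}\end{pmatrix}
\oplus\begin{pmatrix}A^{10}&A^{11}\end{pmatrix}
\oplus\begin{pmatrix}A^{01}\\A^{11}\end{pmatrix}
\oplus\begin{pmatrix}A^{11}\end{pmatrix}\oplus 0 .
$$

In general, the test sequences of [MO] correspond to the first block, which explains why they detect the exact norm. The decomposition uses the theorem's hypothesis that the coefficients depend only on the two scales. It does not replace the separate sufficient condition in [MO] for coefficients that also depend on position.

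## 3. Further consequences

Nothing in this section is needed for the theorem.

### Singular values

Let $A_{k,l}=(A^{ij})_{i\ge k,\,j\ge l}$. Put $d_0=1$ and $d_k=2^{k-1}$ for $k\ge1$.

**Corollary 1.** *Let $A$ be bounded, and let $T$ be the operator on $L^2(\mathbb R^2)$ with $\langle Tf,g\rangle=P_A(f,g)$. Then $T$ is compact if and only if $A$ is compact. In that case the nonzero singular values of $T$ are obtained by listing those of $A_{k,l}$ exactly $d_kd_l$ times, for all $k,l\ge0$. In particular, the Schatten norms satisfy*
$$
\|T\|_{S_p}^p=\sum_{k,l\ge0}d_kd_l\,\|A_{k,l}\|_{S_p}^p\qquad(0<p<\infty).
$$

*Proof.* Let $k(m)=\min\{i\in\mathbb N:2^i>m\}$. Exactly $d_k$ integers $m\ge0$ have $k(m)=k$. Put
$$
X_{mn}=\overline{\operatorname{span}}\{w_{2^i+m}\otimes w_n:i\ge k(m)\},\qquad
Y_{mn}=\overline{\operatorname{span}}\{w_m\otimes w_{2^j+n}:j\ge k(n)\}.
$$
The spaces $X_{mn}$ are mutually orthogonal, and so are the $Y_{mn}$. By (3) and density, $T$ maps $X_{mn}$ into $Y_{mn}$ by the transpose of $A_{k(m),k(n)}$, and it vanishes on the orthogonal complement of $\bigoplus X_{mn}$.

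If $T$ is compact, so is its first block, and hence so is $A$. If $A$ is compact, every $A_{k,l}$ is compact, and $\|A_{k,l}\|\to0$ as $\max(k,l)\to\infty$. Each pair $(k,l)$ occurs finitely often, so the direct sum is compact. Finally, the nonzero singular values of a compact direct sum are those of its summands, counted with multiplicity. ∎

### Any number of parameters

Let $A=(A^{\mathbf i})_{\mathbf i\in\mathbb N^d}$ and $E\subset\{1,\dots,d\}$. For $R=I_1\times\dots\times I_d$, let $h_R^E$ be the tensor product whose $t$-th factor is $h_{I_t}$ if $t\in E$ and $\chi_{I_t}$ otherwise. For dyadic step functions $f,g$ on $[0,1)^d$, define the finite sum
$$
P_A^E(f,g)=\sum_{\mathbf i}A^{\mathbf i}\sum_{R\in\mathcal D_{i_1}\times\dots\times\mathcal D_{i_d}}\langle f,h_R^E\rangle\langle g,h_R^{E^c}\rangle .
$$
Let $A_E$ be the array $A$ regarded as a matrix with row index $(i_t)_{t\in E}$ and column index $(i_t)_{t\notin E}$.

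**Corollary 2.** *The $L^2$ norm of the form $P_A^E$ equals $\|A_E\|$.*

*Proof.* Apply Parseval's identity in $V_{i_1}\otimes\dots\otimes V_{i_d}$ to $f\prod_{t\in E}r_{i_t}(x_t)$ and $g\prod_{t\notin E}r_{i_t}(x_t)$, as in (2). With $\mathbf e_t$ the coordinate vectors, this gives
$$
P_A^E(f,g)=\sum_{\mathbf m\in\mathbb N^d}\ \sum_{\mathbf i:\ 2^{i_t}>m_t\ \forall t}A^{\mathbf i}\,
\hat f\Big(\mathbf m+\sum_{t\in E}2^{i_t}\mathbf e_t\Big)\,
\hat g\Big(\mathbf m+\sum_{t\notin E}2^{i_t}\mathbf e_t\Big).
$$
The argument of $\hat f$ determines $\mathbf m$ and the row index. The argument of $\hat g$ determines $\mathbf m$ and the column index. So the form is an orthogonal direct sum of submatrices of $A_E$, and the summand $\mathbf m=0$ is $A_E$. ∎

For $d=2$, the choice $E=\{1\}$ gives $P_A$. The choice $E=\varnothing$ gives its partial adjoint, the unmixed paraproduct, and then $A_E$ is a single row. Thus passing to the partial adjoint replaces the operator norm of $A$ by exactly its Hilbert–Schmidt norm.

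### The examples of Martikainen and Orponen

For completeness we recover the two main examples of [MO].

*Boundedness without rectangular BMO.* For $A=\mathrm{Id}$, the coefficients $L(A)$ are nonnegative and $\|P_A\|=1$. However,
$$
\sum_{I\times J\subset[0,1)^2}L(A)_{IJ}^2=\sum_{i,j}(A^{ij})^2=\infty,
$$
so the rectangular BMO condition fails. Formula (3) shows in addition that this paraproduct is a partial isometry. It sends $w_{2^i+m}\otimes w_n$ to $w_m\otimes w_{2^i+n}$ for $m,n<2^i$, and it annihilates all other Walsh products.

*Boundedness without unconditional boundedness.* Place the normalised Hadamard matrices used in [MO] along the diagonal:
$$
A=\bigoplus_{s\ge1}2^{-s/2}\begin{pmatrix}1&1\\1&-1\end{pmatrix}^{\otimes s}.
$$
Each block is orthogonal, so $\|P_{L(A)}\|=1$. After taking absolute values of the entries, the $s$-th block has norm $2^{s/2}$, so $\|P_{|L(A)|}\|=\infty$. Taking the direct sum also avoids the appeal to the open mapping theorem in [MO].
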